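\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pGr}{\mathrm{pGr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

\title{\bf When Is the Grassmann Distance Degree Finite?}
\author{Claude}
\date{Autonomous unpublished manuscript}

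\begin{document}
\maketitle

\begin{abstract}
\noindent
The Grassmann distance (GD) degree of a variety of $k$-planes in $n$-space counts the critical points, off the cut locus, of the Euclidean distance to a generic $k$-plane. Friedman, Ho\c{s}ten and Rosana proved that it is finite for $k=2$ and left the general case open. We show that the largest possible dimension of this critical set is exactly $\lfloor (m^2-1)/4\rfloor$, where $m=\min\{k,n-k\}$. Hence all models have finite GD degree if and only if $m\le 2$. For every $k$, we prove finiteness for Schubert varieties, for generic translates, and for models of dimension at most $n-2$. We also show that a generic real $k$-plane has a unique nearest point on any given model.
\end{abstract}

\section{Introduction}

Fix $1\le k\le n-1$. We represent $k$-planes by their orthogonal projections, that is, by points of the projection Grassmannian
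\[
\pGr(k,n)=\{P\in \mathrm{Sym}^2\CC^n : P^2=P,\ \tr(P)=k\}.
\]
As in \cite{FHR,FRS}, a \emph{model} is an irreducible subvariety $\M\subseteq\pGr(k,n)$ whose real points are Zariski dense. Minimizing the Euclidean distance from a data point $Q\in\pGr(k,n)$ to the model amounts to the problem
\begin{equation}\label{eq:opt}
\text{maximize}\quad \tr(PQ)\quad\text{subject to}\quad P\in\M(\RR).
\end{equation}
A \emph{GD critical point} is a complex critical point of $\tr(PQ)$ on the smooth locus $\M_{\rm reg}$ that lies outside the algebraic cut locus $\cut(Q)=\{P:\rank(QP)<k\}$. The \emph{GD degree} of $\M$ is the number of GD critical points for generic $Q\in\pGr(k,n)$.

Friedman, Rosana and Sturmfels \cite{FRS} introduced this invariant for $k=2$. Its finiteness does not follow from that of the Euclidean distance degree \cite{DHOST}, because a projection is a very special symmetric matrix. Friedman, Ho\c{s}ten and Rosana \cite[Theorem 1.2]{FHR} proved finiteness for all models in $\pGr(2,n)$ and recorded the general case as open. For the geodesic distance, the analogous statement about real critical points holds for every $k$, by work of Lerario and Rosana \cite{LR}.

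Our main result settles the question for all $k$ and $n$. Let $\delta(\M)$ be the dimension of the set of GD critical points for generic $Q$, with $\delta(\M)=0$ if this set is empty. Thus the GD degree is finite exactly when $\delta(\M)=0$.

\begin{theorem}\label{thm:main}
Let $m=\min\{k,n-k\}$. As $\M$ ranges over the models in $\pGr(k,n)$,
\[
\max_{\M}\ \delta(\M)\;=\;\Big\lfloor \frac{m^2-1}{4}\Big\rfloor .
\]
For $m\ge3$ the maximum is attained by a hypersurface. In particular, every model in $\pGr(k,n)$ has finite GD degree if and only if $m\le 2$.
\end{theorem}

The extremal hypersurface is explicit. It consists of the planes whose signed principal angles with a fixed plane add up to zero. The next theorem shows that a model with infinite GD degree cannot be small.

\begin{theorem}\label{thm:small}
If $\delta(\M)>0$, then $\dim\M\ge n-2+\delta(\M)$. Hence models of dimension at most $n-2$ have finite GD degree. Over all $k$ and $n$, the least dimension of a model with infinite GD degree is five, attained by the special Lagrangian Grassmannian in $\pGr(3,6)$.
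\end{theorem}

Whenever $m\ge 3$, we also construct a model of dimension $3n-10$ with infinite GD degree. So the least such dimension in $\pGr(k,n)$ lies between $n-1$ and $3n-10$. We do not determine it for $n\ge7$.

Finiteness also holds for two classes of models of arbitrary dimension. The group $\mathrm{GL}_n(\RR)$ acts on $k$-planes, and hence on models.

\begin{theorem}\label{thm:classes}
Every Schubert variety in $\pGr(k,n)$ has finite GD degree. For every model $\M$ and generic $g\in \mathrm{GL}_n(\RR)$, the translate $g\M$ has finite GD degree.
\end{theorem}

Finally, the infinite families of Theorem \ref{thm:main} do not obstruct solving \eqref{eq:opt}.

\begin{theorem}\label{thm:real}
For every model $\M$ and generic real $Q\in\pGr(k,n)$, the distance to $Q$ has finitely many local minimizers on $\M(\RR)$. None of them lies in $\cut(Q)$, and exactly one is a global minimizer.
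\end{theorem}

For the geodesic distance, local minimizers are excluded from the cut locus in \cite{LR}.

Section \ref{sec:families} studies how critical points move with the data. Section \ref{sec:dimension} proves Theorem \ref{thm:main} and shows that removing one more hypersurface always leaves a finite count (Corollary \ref{cor:repair}). Sections \ref{sec:small}, \ref{sec:schubert} and \ref{sec:real} prove Theorems \ref{thm:small}, \ref{thm:classes} and \ref{thm:real}, respectively.

\section{Families of Critical Points}\label{sec:families}

Two ingredients of this section come from the proof for $k=2$ in \cite[Section 4]{FHR}. The gradient with respect to the data is constant along the critical set (Lemma \ref{lem:envelope}), and it constrains the critical point by a quadratic matrix equation, the second identity in \eqref{eq:identities}. To go further, we use second derivatives of the critical value.

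\subsection{Pairs of Projections}

We replace $P,Q$ by the reflections $p=2P-\Id$ and $q=2Q-\Id$. Write $\G$ for $\pGr(k,n)$ in these coordinates, and $d=k(n-k)$ for its dimension. Its tangent spaces are
\[
T_p\G=\{X\in\mathrm{Sym}^2\CC^n: Xp=-pX\}=\{[Y,p]:Y\in\so_n\}.
\]
The objective function becomes $f(p,q)=\tr(pq)=4\tr(PQ)+n-4k$. Set
\[
h=\tfrac12(pq+qp),\qquad \mu=\tfrac12(pq-qp).
\]
The symmetric matrix $h$ commutes with $p$ and $q$, and the skew-symmetric matrix $\mu$ anticommutes with both. Moreover,
\begin{equation}\label{eq:identities}
pq=h+\mu,\qquad h^2=\Id+\mu^2,\qquad (p+q)^2=2(\Id+h).
\end{equation}
We will also use
\begin{align}
\tr(Xq)&=\tr(Xp\mu) &&\text{for } X\in T_p\G,\label{eq:gradient}\\
[p,[Y,q]]&=-4Yh &&\text{if $Y$ anticommutes with $p$ and $q$.}\label{eq:double}
\end{align}

Since $(p+q)p=q(p+q)$, the kernel of $p+q$ is $p$-invariant. It therefore equals $(\im P\cap\ker Q)\oplus(\ker P\cap\im Q)$, and both summands have dimension $k-\rank(QP)$. So $P\in\cut(Q)$ if and only if $-1$ is an eigenvalue of $h$. The substitution $(p,q)\mapsto(-p,-q)$ exchanges $k$ and $n-k$ and preserves $f$ and $h$. In the proofs of Theorems \ref{thm:main}, \ref{thm:small} and \ref{thm:real} we may thus assume $k\le n/2$.

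Let $V_c$ be the generalized eigenspace of $h$ for $c\in\CC$. These spaces are mutually orthogonal and invariant under $p$ and $q$. Let $\tau$ be the restriction of $h$ to $\im Q$. Its generalized eigenspaces are the nondegenerate subspaces $E_c=V_c\cap\im Q$, and we put $a_c=\dim E_c$. On $\im Q$ we have $\tau=2QP-\Id$, so $f=2\tr(\tau)+n-2k$. Define
\[
\mathcal K(p,q)=\{X\in T_p\G: Xq=qX\}.
\]

\begin{lemma}\label{lem:kernel}
Suppose that $P\notin\cut(Q)$, and let $X\in\mathcal K(p,q)$.
\begin{enumerate}
\item $X$ anticommutes with $h$ and $\mu$. It maps $V_c$ to $V_{-c}$ and $E_c$ to $E_{-c}$, and $XV_1=0$.
\item If $X\mu=0$, or if $X$ vanishes on $\im Q$, then $X=0$.
\item If $h$ is invertible, then $\dim\mathcal K(p,q)\le\sum a_ca_{-c}$, summed over unordered pairs $\{c,-c\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $X$ anticommutes with $pq$ and $qp$. Since $V_{-1}=0$, this gives (1). For $c\ne\pm1$, the map $\mu^2=h^2-\Id$ is invertible on $V_c$. As $\mu$ exchanges the eigenspaces of $q$, we get $V_c=\mu V_c=E_c\oplus\mu E_c$. This gives (2). By (2) and symmetry, $X$ is determined by one block $E_c\to E_{-c}$ for each pair $\{c,-c\}$, which proves (3).
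\end{proof}

\subsection{Varying the Data}

Let $\pi_1,\pi_2$ be the projections of $\G\times\G$, and let $\KK$ be $\RR$ or $\CC$.

\begin{definition}
A \emph{critical family} is a connected $\KK$-analytic submanifold $C\subseteq\G(\KK)\times\G(\KK)$ such that $\pi_2|_C$ is a submersion and $\tr(\dot p\,q)=0$ for every tangent vector $(\dot p,\dot q)$ at every $(p,q)\in C$. To \emph{shrink} $C$ is to replace it by a nonempty connected open subset.
\end{definition}

Let $\M\subseteq\G$ be any irreducible subvariety. The pairs $(p,q)$ with $p$ GD critical for $q$ form a locally closed set. We call an irreducible component $\mathcal C$ of this set \emph{dominant} if $\pi_2(\mathcal C)$ is dense. Then $\delta(\M)$ is the maximum of $\dim\mathcal C-d$ over the dominant components, or zero if there are none. By generic smoothness, each dominant component has a dense open subset that is a critical family.

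For $Y\in\so_n(\KK)$, let $D_Y$ be the derivative along the vector field $q\mapsto[Y,q]$.

\begin{lemma}\label{lem:envelope}
After shrinking a critical family $C$, the restrictions of $f$ and $\mu$ to $C$ are analytic functions $t(q)$ and $\mu(q)$ of $q$ alone, and
\begin{equation}\label{eq:dt}
D_Yt=-2\tr(Y\mu)\qquad\text{for all }Y\in\so_n(\KK).
\end{equation}
If $(X,0)$ is tangent to $C$ at $(p,q)$, then $X\in\mathcal K(p,q)$.
\end{lemma}

\begin{proof}
Shrink so that the fibers of $\pi_2$ are connected. On $C$ we have $df(\dot p,\dot q)=\tr(p\dot q)$, so $f$ is constant on these fibers. Since $\tr(p[Y,q])=-2\tr(Y\mu)$, we obtain \eqref{eq:dt}, which determines $\mu$ from $q$. The derivative of $\mu$ along $(X,0)$ is $\frac12[X,q]$, so this commutator vanishes.
\end{proof}

We always shrink further, so that the distinct eigenvalues $\omega_j$ of $\mu$ and their spectral projectors $\Pi_j$ are analytic in $q$, and the sizes of the Jordan blocks are constant. This is possible by lower semicontinuity, applied first to the number of distinct eigenvalues and then to the ranks of the powers of $\mu-\omega_j\Id$. The next lemma is an instance of the classical method of characteristics.

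\begin{lemma}\label{lem:char}
Fix $q\in\pi_2(C)$. Suppose that $Y\in\so_n(\KK)$ commutes with $\mu(q)$, and that $\tr(Y\Pi_j(q))=0$ for every $j$ such that $\omega_j$ is nonconstant. Then $D_Y\mu=0$ at $q$.
\end{lemma}

\begin{proof}
As $q'$ varies, the matrix $\mu(q')+\sum_j(\omega_j(q)-\omega_j(q'))\Pi_j(q')$ stays in the conjugacy class of $\mu(q)$. So for each $Y'\in\so_n(\KK)$ there is a matrix $A$ such that, at $q$,
\[
D_{Y'}\mu=[A,\mu]+\sum_j(D_{Y'}\omega_j)\Pi_j .
\]
The hypotheses give $\tr(YD_{Y'}\mu)=0$. The commutator of $D_Y$ and $D_{Y'}$ is $-D_{[Y,Y']}$, and $D_{[Y,Y']}t=-2\tr(Y'[\mu,Y])=0$ at $q$. Hence $D_YD_{Y'}t=D_{Y'}D_Yt$ at $q$. By \eqref{eq:dt}, this says that $\tr(Y'D_Y\mu)=\tr(YD_{Y'}\mu)=0$. Since $Y'$ is arbitrary, the claim follows.
\end{proof}

\begin{proposition}\label{prop:invertible}
After shrinking a critical family $C$, the matrix $h$ is invertible on $C$. If $P\notin\cut(Q)$ on $C$, we can also arrange that $\tr(\tau)\ne0$ on $C$.
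\end{proposition}

\begin{proof}
Suppose that $\det h$ vanishes identically. By \eqref{eq:identities}, $\mu$ has the constant eigenvalues $\pm i$. The sum $\Pi$ of their spectral projectors is the symmetric projector onto $V_0$. At a point of $C$, take $Y=\mu\Pi$. Lemma \ref{lem:char} gives $D_Y\mu=0$.

Differentiate along a tangent vector of $C$ lying over $[Y,q]$. Since $\dot\mu=0$, we have $\dot\Pi=0$ and $h\dot h+\dot hh=0$. Thus $\dot h$ maps $V_c$ to $V_{-c}$, and $\tr(\dot h)=\tr(\Pi\dot h)$. The latter is the derivative of $\tr(\Pi h)$, which is identically zero because $\Pi h$ is nilpotent. So $D_Yt=\tr(\dot h)=0$. This contradicts \eqref{eq:dt}, which gives $D_Yt=-2\tr(\mu^2\Pi)=2\rank\Pi$.

Next suppose that $\tr(\tau)$ vanishes identically. Then $t$ is constant, so $\mu=0$ and $h^2=\Id$. Off the cut locus this forces $h=\Id$ and $\tr(\tau)=k$, a contradiction.
\end{proof}

\section{Dimension of the Critical Set}\label{sec:dimension}

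The upper bound in Theorem \ref{thm:main} now follows quickly.

\begin{proposition}\label{prop:upper}
Every irreducible subvariety $\M\subseteq\pGr(k,n)$ satisfies $\delta(\M)<k^2/4$.
\end{proposition}

\begin{proof}
Let $C$ be a critical family that is open in a dominant component, shrunk as in Section \ref{sec:families}. By Lemmas \ref{lem:kernel} and \ref{lem:envelope}, at a point of $C$ we have
\begin{equation}\label{eq:chain}
\dim C-d\ \le\ \sum_{\{c,-c\}}a_ca_{-c}\ \le\ \frac14\sum_{\{c,-c\}}(a_c+a_{-c})^2\ \le\ \frac{k^2}{4}.
\end{equation}
Since $\sum_c c\,a_c=\tr(\tau)\ne0$, some $c$ has $a_c\ne a_{-c}$. So the middle inequality is strict.
\end{proof}

Let $\lambda_1,\dots,\lambda_k$ be the eigenvalues of $QP$ on $\im Q$. For real planes they are the squared cosines of the principal angles, and $\lambda_i+\lambda_j=1$ says that two angles are complementary.

\begin{corollary}\label{cor:repair}
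For every irreducible subvariety $\M$ and generic $Q$, only finitely many GD critical points satisfy $\prod_{i<j}(\lambda_i+\lambda_j-1)\ne0$.
\end{corollary}

\begin{proof}
The product is a polynomial in $P$ and $Q$, and the eigenvalues of $\tau$ are $2\lambda_i-1$. Let $\mathcal C$ be a dominant component of dimension greater than $d$. By \eqref{eq:chain}, the product vanishes on an open subset of $\mathcal C$, and hence on $\mathcal C$. All other components have finite or empty generic fibers.
\end{proof}

We turn to the extremal models. Let $3\le r\le k\le n/2$, and identify $\RR^n$ with $\CC^k\oplus\RR^{n-2k}$ by setting $e_{k+j}=ie_j$. Let $J_j\in\so_n(\RR)$ be multiplication by $i$ on $\CC e_j$ and zero on its orthogonal complement. For $\phi\in\RR^k$, let $p(\phi)\in\G(\RR)$ be the reflection in the real span of $e^{i\phi_1}e_1,\dots,e^{i\phi_k}e_k$. The real group $\Gamma=\mathrm{SO}(k)\times\mathrm{SO}(n-k)$ acts on $\G$ by conjugation. By the CS decomposition \cite{PW}, every point of $\G(\RR)$ is $\Gamma$-conjugate to some $p(\phi)$. Define
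\[
\Phi=\{\phi\in\RR^k:\phi_1+\dots+\phi_r=0,\ \phi_{r+1}=\dots=\phi_k=0\},
\]
and let $\mathcal A_r$ be the Zariski closure of the semialgebraic set $\Gamma\cdot p(\Phi)$.

This set is the analytic image of the connected manifold $\Gamma\times\Phi$, so $\mathcal A_r$ is a model. Since $r\ge3$, the numbers $\cos^2\phi_1,\dots,\cos^2\phi_r$ are distinct and lie in $(0,1)$ for generic $\phi\in\Phi$. A generic point of the set then corresponds, up to discrete choices, to $\phi$ together with orthonormal $r$-frames in $\RR^k$ and $\RR^{n-k}$. Hence
\[
\dim\mathcal A_r=(r-1)+rn-r(r+1)=r(n-r)-1 .
\]

\begin{example}
Let $k=r=3$, and let $P_{11}$ be the leading $3\times3$ block of $P$. Angles with sum zero satisfy $\sum\cos^2\phi_j-1=2\prod\cos\phi_j$. So $\mathcal A_3$ is a component of the hypersurface
\[
(\tr P_{11}-1)^2=4\det P_{11}.
\]
\end{example}

Let $\mathcal L$ be the set of reflections in the planes $U\RR^r\oplus\RR^{k-r}\subset\CC^k$ with $U\in\mathrm{SU}(r)$. Let $\mathcal N$ be the span of $J_1+\dots+J_r$ and $J_{r+1},\dots,J_k$.

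\begin{lemma}\label{lem:normal}
We have $\mathcal L\subset\mathcal A_r$. If $p\in\mathcal L$ is a smooth point of $\mathcal A_r$ and $\mu(p,q)\in\mathcal N$, then $p$ is a critical point of $f(\cdot,q)$ on $\mathcal A_r$.
\end{lemma}

\begin{proof}
The subgroup $\mathrm{SO}(r)\subset\mathrm{SU}(r)$, acting on $\CC^r$, lies in $\Gamma$ and commutes with $\mathcal N$. The Cartan decomposition writes each $U\in\mathrm{SU}(r)$ as $R_1\diag(e^{i\phi_1},\dots,e^{i\phi_r})R_2$, with $R_1,R_2\in\mathrm{SO}(r)$ and $\sum\phi_j=0$. So $\mathcal L=\mathrm{SO}(r)\cdot p(\Phi)\subset\mathcal A_r$. By \eqref{eq:gradient}, it remains to prove
\begin{equation}\label{eq:normal}
\tr(XpN)=0\qquad\text{for all }X\in T_p\mathcal A_r\text{ and }N\in\mathcal N .
\end{equation}
For $\phi$ in a dense open set $\Phi^\circ\subseteq\Phi$, the point $p=p(\phi)$ is smooth and the derivatives of the parametrization span $T_p\mathcal A_r$. This space is then spanned by the vectors $[Y,p]$, where $Y$ lies in the Lie algebra of $\Gamma$ or $Y=J_j-J_l$ with $j,l\le r$. Since $N$ anticommutes with $p$, we have $\tr([Y,p]pN)=2\tr(YN)$. This is zero for both kinds of $Y$. So \eqref{eq:normal} holds on the dense subset $\mathrm{SO}(r)\cdot p(\Phi^\circ)$ of $\mathcal L$. By continuity, it holds at every point of $\mathcal L$ where $\mathcal A_r$ is smooth.
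\end{proof}

Grassmannians are known to occur as critical manifolds of the trace on the classical groups \cite{Frankel} and on $\mathrm U(r)/\mathrm O(r)$ \cite{HWRL}. The next proof uses this phenomenon on $\mathcal L\cong \mathrm{SU}(r)/\mathrm{SO}(r)$.

\begin{proposition}\label{prop:lower}
We have $\delta(\mathcal A_r)\ge\lfloor(r^2-1)/4\rfloor$.
\end{proposition}

\begin{proof}
Put $a=\lfloor r/2\rfloor+1$ and $b=r-a$, so that $a\ne b$ and $ab=\lfloor(r^2-1)/4\rfloor$. Let $q=p(\psi)$ with $\psi\in\RR^k$. Define $\theta$ by
\[
a\theta+b\Big(\frac\pi2-\theta\Big)=-(\psi_1+\dots+\psi_r),
\]
and set $\Theta=\theta\,\Id_a\oplus(\frac\pi2-\theta)\Id_b$ and $\Psi=\diag(\psi_1,\dots,\psi_r)$. For $R\in\mathrm{SO}(r)$, the unitary matrix $U=e^{i\Psi}Re^{i\Theta}$ has determinant one. Let $p_R\in\mathcal L$ be the corresponding reflection.

On $\CC^r$ we have $p_R(z)=UU^\top\bar z$ and $q(z)=e^{2i\Psi}\bar z$. Therefore $p_Rq$ acts on $\CC^r$ as
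\begin{equation}\label{eq:unitary}
e^{i\Psi}R\,e^{2i\Theta}R^\top e^{-i\Psi}.
\end{equation}
The eigenvalues $e^{2i\theta}$ and $-e^{-2i\theta}$ of this unitary matrix have the same imaginary part. On $\CC e_j$ with $j>r$, the map $p_Rq$ is multiplication by $e^{-2i\psi_j}$, and on $\RR^{n-2k}$ it is the identity. Taking skew-symmetric parts gives
\[
\mu(p_R,q)=\sin(2\theta)(J_1+\dots+J_r)-\sum_{j>r}\sin(2\psi_j)J_j\ \in\ \mathcal N .
\]

For $R=\Id$ we have $p_R=p(\phi)$, where $\diag(\phi_1,\dots,\phi_r)=\Psi+\Theta$. The map $\psi\mapsto\phi$ is an affine surjection $\RR^k\to\Phi$. So for $\psi$ in a dense open set, $p_{\Id}$ is a smooth point of $\mathcal A_r$, and also $\sin4\theta\ne0$ and $\cos\psi_j\ne0$ for all $j$. Fix such a $\psi$. Then $-1$ is not an eigenvalue of $p_Rq$, so $p_R$ avoids the cut locus. By Lemma \ref{lem:normal}, $p_R$ is GD critical for all $R$ near $\Id$.

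The two eigenvalues of \eqref{eq:unitary} are distinct, so the points $p_R$ form a copy of the Grassmannian of $a$-planes in $\RR^r$. A real manifold of dimension $ab$ in $\G(\RR)$ has Zariski closure of dimension at least $ab$. By $\Gamma$-equivariance, the GD critical set has dimension at least $ab$ for a Zariski dense set of data points, and hence for generic data.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume $k=m$. Proposition \ref{prop:upper} gives $4\delta(\M)\le m^2-1$. For $m\le2$ this means $\delta(\M)=0$. For $m\ge3$, the hypersurface $\mathcal A_m$ attains the bound by Proposition \ref{prop:lower}.
\end{proof}

\section{Models of Small Dimension}\label{sec:small}

The model $\mathcal A_3$ has dimension $3n-10$ and infinite GD degree. We now prove a lower bound of the same order. The idea is to fix the critical point and differentiate a tangent vector of the critical set as the data moves.

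Let $k\le n/2$ and $\delta=\delta(\M)>0$. Take a critical family $C$ of dimension $d+\delta$ in a dominant component, shrunk as in Section \ref{sec:families}. After shrinking again, $\pi_1$ is a submersion from $C$ onto a manifold of dimension $\nu\le\dim\M$, and $C$ carries a nowhere vanishing holomorphic vector field of the form $(X,0)$. Fix $(p,q)\in C$, and consider the subspaces
\[
W=\{\dot q:(0,\dot q)\in T_{(p,q)}C\},\qquad H=\{\dot q:[X,\dot q]=0\}
\]
of $T_q\G$. All codimensions below are taken in $T_q\G$.

\begin{lemma}\label{lem:WH1}
We have $\codim(W\cap H)\le2(\nu-\delta)$.
\end{lemma}

\begin{proof}
Let $T$ be the tangent space of $\pi_1(C)$ at $p$. Along the fiber $\pi_1^{-1}(p)$, the field $X$ takes values in the fixed vector space $T$. It also commutes with the data point, by Lemma \ref{lem:envelope}. Differentiating in a direction $\dot q\in W$ gives $[X,\dot q]=-[\dot X,q]\in[T,q]$. The space $T$ contains the $\delta$-dimensional tangent space of the fiber of $\pi_2$, whose elements commute with $q$. So $\dim[T,q]\le\nu-\delta$. Since $\dim W=d+\delta-\nu$, the claim follows.
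\end{proof}

\begin{lemma}\label{lem:WH2}
We have $\codim(W\cap H)\ge2n-5$.
\end{lemma}

\begin{proof}
Let $X_1$ and $X_2$ be the restrictions of $X$ to $\im Q$ and $\ker Q$. On $\bigoplus_{c\ne1}V_c$, the map $h\mu$ is invertible, commutes with $X$, and exchanges the eigenspaces of $q$. Since $XV_1=0$, it follows that $X_2$ is similar to $X_1\oplus0_{n-2k}$. Under $T_q\G\cong\mathrm{Hom}(\im Q,\ker Q)$, the space $H$ consists of the maps that intertwine $X_1$ and $X_2$. Hence
\begin{equation}\label{eq:codimH}
\codim H=k^2-z+\rho(n-2k),
\end{equation}
where $\rho=\rank X_1$ and $z$ is the dimension of the centralizer of $X_1$ in $\mathrm{End}(\im Q)$.

By Lemma \ref{lem:kernel}, $X_1$ is nonzero and consists of mutually transposed blocks $E_c\to E_{-c}$ and $E_{-c}\to E_c$ with $c\neq 0$. So $\rho$ is even and positive. Since $X_1$ anticommutes with the invertible map $\tau$, it is similar to $-X_1$. Also $\rho<k$, since otherwise $\tau$ would be similar to $-\tau$, whereas $\tr(\tau)\neq0$.

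\smallskip\noindent\emph{Case $\rho\ge4$.} Here $k\ge5$. Every eigenspace of $X_1$ has dimension at most $\gamma=\max\{k-4,(k-1)/2\}$. Thus $\im Q$ has at most $\gamma$ generators as a $\CC[X_1]$-module, and $z\le k\gamma$. Therefore
\[
k^2-z\ \ge\ \min\{4k,\ k(k+1)/2\}\ \ge\ 4k-5,
\]
and \eqref{eq:codimH} gives $\codim H\ge2n-5$.

\smallskip\noindent\emph{Case $\rho=2$.} Here $X_1=uv^\top+vu^\top$ with $u\in E_c$ and $v\in E_{-c}$ for some $c\ne0,\pm1$. The image of $X_1$ is $\tau$-invariant, so $\tau u=cu$ and $\tau v=-cv$. If neither vector is isotropic, then $X_1$ has two distinct nonzero eigenvalues. If exactly one is isotropic, then $X_1$ is nilpotent of type $(3,1^{k-3})$. In both situations $z=(k-2)^2+2$ and $\codim H=2n-6$. If both are isotropic, then $X_1$ is nilpotent of type $(2,2,1^{k-4})$, so $z=(k-2)^2+4$ and $\codim H=2n-8$.

Put $E=E_c\oplus E_{-c}$. Let $\mathcal Z$ be the space of traceless symmetric endomorphisms of $E$ that commute with $\tau$ and anticommute with $X_1$. We claim that
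\begin{equation}\label{eq:gain}
\codim(W\cap H)\ge\codim H+\dim\mathcal Z .
\end{equation}
Extend $Z\in\mathcal Z$ to $V_c\oplus V_{-c}=E\oplus\mu E$ by $Z\mu x=\mu Zx$, and by zero on the other generalized eigenspaces of $h$. The extension is symmetric and traceless, and it anticommutes with $X$. It commutes with $q$, $h$ and $\mu$, and hence with $p=(h+\mu)q$. So $Y=\mu Z$ is skew-symmetric, commutes with $X$ and $\mu$, and anticommutes with $p$ and $q$. In particular, $[Y,q]\in H$.

The space $V_c\oplus V_{-c}$ is the sum of the generalized eigenspaces of $\mu$ for $\pm\sqrt{c^2-1}$. These are exchanged by $q$, so $Z$ has the same trace on both, namely zero. The nilpotent part of $\mu$ commutes with $Z$, so $\tr(Y\Pi_j)=\omega_j\tr(Z\Pi_j)=0$ for all $j$. Lemma \ref{lem:char} gives $D_Y\mu=0$. If $[Y,q]\in W$, then \eqref{eq:double} yields
\[
0=D_Y\mu=\tfrac12[p,[Y,q]]=-2\mu Zh,
\]
and so $Z=0$. Thus $Z\mapsto[Y,q]$ embeds $\mathcal Z$ in $H/(W\cap H)$, which proves \eqref{eq:gain}.

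The space $\mathcal Z$ contains $\alpha uu^\top+\beta vv^\top$ whenever $\alpha u^\top u+\beta v^\top v=0$. So $\dim\mathcal Z\ge1$, which suffices unless $u$ and $v$ are both isotropic. In that case $uu^\top,vv^\top\in\mathcal Z$ and $a_c,a_{-c}\ge2$, and we need a third independent element. If $a_c=a_{-c}=2$, take $\Id_{E_c}\oplus(-\Id_{E_{-c}})$. Otherwise assume $a_c\ge3$, and choose $w$ representing an eigenvector of $\tau$ on $(E_c\cap u^\perp)/\CC u$. Then $Z=uw^\top+wu^\top$ is traceless and $ZX_1=X_1Z=0$. Since $\tau w\in cw+\CC u$, the product $\tau Z$ is symmetric, so $Z$ commutes with $\tau$. Hence $\dim\mathcal Z\ge3$.
\end{proof}

Let $\mathcal{SL}\subset\pGr(3,6)$ be the Zariski closure of the $\mathrm{SU}(3)$-orbit of $\RR^3\subset\CC^3=\RR^6$. This orbit is the special Lagrangian Grassmannian of \cite{HL}. The model $\mathcal{SL}$ has dimension five, and by homogeneity it is smooth along the orbit.

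\begin{proposition}\label{prop:slag}
The model $\mathcal{SL}$ has infinite GD degree.
\end{proposition}

\begin{proof}
For an oriented real $3$-plane in $\CC^3$, let $\Omega$ be the complex determinant of a positive orthonormal basis $x_1,x_2,x_3$. We can choose the basis so that the Hermitian products are $\langle x_1,x_3\rangle=\langle x_2,x_3\rangle=0$ and $\langle x_1,x_2\rangle=is$ with $s\ge0$. Then $|\Omega|^2=1-s^2$. Two planes with the same $\Omega\ne0$ therefore have bases with equal Gram matrices and determinants, so they lie in one $\mathrm{SU}(3)$-orbit. For the same reason, rotating $x_1,x_2$ defines a circle in $\mathrm{SU}(3)$ that preserves such a plane.

Let $P=\Id_3\oplus0_3$. The space $T_P\mathcal{SL}$ consists of the tangent vectors whose off-diagonal block is symmetric and traceless. Given $0<\beta<\theta<\pi/4$, choose $\alpha$ with $\cos\alpha=\sin2\beta/\sin2\theta$. Let $R$ be the rotation of $\RR^2$ by $\alpha$, and let $Q$ project onto the real span of the orthonormal vectors
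\[
\cos\theta\,e_1+i\sin\theta\,Re_1,\qquad \sin\theta\,e_2+i\cos\theta\,Re_2,\qquad e^{i\beta}e_3 .
\]
The upper left block of $Q$ is $\diag(\cos^2\theta,\sin^2\theta,\cos^2\beta)$, so $P\notin\cut(Q)$. The lower left block is $\frac12(\sin(2\theta)R\oplus\sin2\beta)$. Its symmetric part is scalar, so $P$ is GD critical. Expanding the determinant gives $\Omega=ie^{i\beta}\cos\alpha\neq0$.

An element of $\mathrm{SU}(3)$ that fixes $P$ and $Q$ lies in $\mathrm{SO}(3)$ and commutes with the upper left block of $Q$. That block has distinct eigenvalues, so there are finitely many such elements. The circle that fixes $Q$ therefore moves $P$ through infinitely many GD critical points. As $\theta$ and $\beta$ vary, $\Omega$ fills an open subset of $\CC$. So the $\mathrm{SU}(3)$-translates of these data points fill an open subset of the real Grassmannian, which is Zariski dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
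Lemmas \ref{lem:WH1} and \ref{lem:WH2} give $2(\nu-\delta)\ge2n-5$, so $\dim\M\ge\nu\ge n-2+\delta$. By Theorem \ref{thm:main}, $\delta>0$ requires $n\ge6$, and hence $\dim\M\ge5$. Proposition \ref{prop:slag} shows that five is attained.
\end{proof}

\section{Schubert Varieties and Generic Translates}\label{sec:schubert}

By Lemma \ref{lem:envelope}, the matrix $\mu$ is constant along a critical set. For the models of this section we show that $p\mu$ is constant too, and this forces finiteness.

We view $\pGr(k,n)$ as the open set of nondegenerate planes in the complex Grassmannian, on which $\mathrm{GL}_n(\CC)$ acts. A matrix $A$ acts infinitesimally by $A\cdot P=(\Id-P)AP+PA^\top(\Id-P)$. With $\eta=PQ(\Id-P)$, direct expansion gives
\begin{equation}\label{eq:eta}
\tr\big((A\cdot P)Q\big)=2\tr(A\eta),\qquad \mu=2(\eta-\eta^\top),\qquad p\mu=2(\eta+\eta^\top).
\end{equation}

\begin{lemma}\label{lem:eta}
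For fixed $Q$, the map $P\mapsto\eta$ is an immersion on the complement of $\cut(Q)$.
\end{lemma}

\begin{proof}
Suppose that $\eta$ has derivative zero along $X\in T_p\G$. By \eqref{eq:eta}, so do $\mu$ and $p\mu$. Thus $X\in\mathcal K(p,q)$ and $X\mu=0$. Lemma \ref{lem:kernel} gives $X=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
After an orthogonal change of coordinates, the Schubert varieties of a real flag are invariant under the invertible lower triangular matrices. At a critical point, \eqref{eq:eta} gives $\tr(A\eta)=0$ for all lower triangular $A$. So $\eta$ is strictly lower triangular, and it is determined by $\mu=2(\eta-\eta^\top)$. By Lemma \ref{lem:envelope}, $\eta$ is constant on the fibers of $\pi_2$ in an open subset of any dominant component. By Lemma \ref{lem:eta}, these fibers have dimension zero.

For the second statement, consider the variety of triples $(P,Q,g)$, with $g\in\mathrm{GL}_n(\CC)$, such that $P$ is GD critical for $Q$ on $g\M$. Take a component that dominates the space of pairs $(Q,g)$, and restrict to a smooth open subset on which this projection is a submersion. Every tangent vector satisfies $\dot P\in A\cdot P+T_P(g\M)$, where $A=\dot gg^{-1}$. So the derivative of $\tr(PQ)$ along it is
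\[
2\tr(A\eta)+\tr(P\dot Q).
\]
Hence $\tr(PQ)$ is locally a function of $(Q,g)$, and its derivative in $g$ determines $\eta$. Thus $\eta$ is locally constant on the fibers, which have dimension zero by Lemma \ref{lem:eta}. The critical set is therefore finite on a Zariski dense open set of pairs $(Q,g)$. For generic real $g$, this set contains $(Q,g)$ for generic $Q$.
\end{proof}

\section{Real Minimizers}\label{sec:real}

Local minimizers of the distance are local maximizers of $f(\cdot,q)$ on $\M(\RR)$, and we allow them to be singular points. We use the following consequence of semialgebraic choice and stratification \cite{BCR}. If a semialgebraic family of sets, indexed by $q\in\G(\RR)$, is nonempty for a Zariski dense set of $q$, then it has a real analytic section over some nonempty open set. Throughout, $k\le n/2$.

\begin{lemma}\label{lem:real}
Let $q$ be real and generic, and let $p$ be a local maximizer of $f(\cdot,q)$ on $\M(\RR)$. Then $-1$ is not an eigenvalue of $h$, and $h$ and $-h$ have no common eigenvalue.
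\end{lemma}

\begin{proof}
Suppose not. On some open set $O\subseteq\G(\RR)$ there are analytic maps $p(q)$ and $\varepsilon(q)>0$ such that $p(q)$ violates the conclusion and maximizes $f(\cdot,q)$ on its $\varepsilon(q)$-neighborhood in $\M(\RR)$. After shrinking $O$,
\begin{equation}\label{eq:support}
f(p(q'),q)\le f(p(q),q)=t(q)\qquad\text{for all }q,q'\in O .
\end{equation}
Differentiating in $q'$ at $q'=q$ shows that the graph of $p(\cdot)$ is a real critical family. Shrink it as in Section \ref{sec:families}, so that $h$ is invertible, and fix a point $(p_0,q_0)$ on it.

By the CS decomposition, $\RR^n$ is an orthogonal sum of $k$ planes on which $p_0$ and $q_0$ are reflections in lines, and a subspace on which $p_0=q_0=-\Id$. On the $j$-th plane write $p_0q_0=c_j\Id+s_jJ_j$. Here $J_j$ is a rotation by a right angle, extended by zero and oriented so that $s_j\ge0$. Each $J_j$ anticommutes with $p_0$ and $q_0$, the matrix $h$ acts on the $j$-th plane as $c_j$, and $\mu=\sum s_jJ_j$.

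By \eqref{eq:support}, the function $t-f(p_0,\cdot)$ has a minimum at $q_0$. So the form $B(Y,Y')=D_YD_{Y'}(t-f(p_0,\cdot))(q_0)$ is symmetric and positive semidefinite. If $Y$ is a combination of the $J_j$ with $D_Y\mu=0$ at $q_0$, then \eqref{eq:dt} and \eqref{eq:double} give
\[
B(Y,Y')=\tr\big(Y'[p_0,[Y,q_0]]\big)=-4\tr(Y'Yh).
\]

Since $h$ is invertible and the conclusion fails, we may reindex so that $c_1=-1$ or $c_1=-c_2\ne0$. In the first case $s_1=0$, and Lemma \ref{lem:char} applies to $Y=J_1$. Then $B(Y,Y)=-8$. In the second case $s_1=s_2$, and Lemma \ref{lem:char} applies to $Y=J_1-J_2$. Then $B(Y,Y)=8(c_1+c_2)=0$, while $B(Y,J_1)=8c_1\ne0$. Both cases contradict semidefiniteness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
By Lemma \ref{lem:real}, the local maximizers avoid $\cut(Q)$ and satisfy the condition in Corollary \ref{cor:repair}. Each is a smooth real point of $\M$ or of one of its iterated singular loci, which are defined over $\RR$. So each is a GD critical point on one of finitely many fixed irreducible varieties. Corollary \ref{cor:repair} shows that there are finitely many.

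A global maximizer exists because $\M(\RR)$ is compact. Suppose that it is not unique for generic data. Then there are two everywhere distinct analytic global maximizers $p(q)$ and $p'(q)$ on a connected open set $O$ where Lemma \ref{lem:real} applies. Their graphs are critical families, and we shrink $O$ as in Section \ref{sec:families}. The two families have the same function $t$, and hence the same $\mu$ by \eqref{eq:dt}.

Let $0\le\sigma_1<\dots<\sigma_l<1$ be the eigenvalues of $-\mu^2$, with multiplicities $n_j$. By \eqref{eq:identities} and Lemma \ref{lem:real}, the matrices $h$ and $h'$ of the two families act on the $j$-th eigenspace as scalars $\epsilon_j\sqrt{1-\sigma_j}$ and $\epsilon_j'\sqrt{1-\sigma_j}$. The signs $\epsilon_j,\epsilon'_j$ are constant on $O$. Since $\tr(h)=t=\tr(h')$,
\begin{equation}\label{eq:relation}
\sum_j n_j(\epsilon_j-\epsilon_j')\sqrt{1-\sigma_j(q)}=0\qquad\text{for all }q\in O .
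\end{equation}

Shrink $O$ so that $p(\cdot)$ is a submersion onto a manifold. Fix $q_0\in O$, and let $T$ be the tangent space of this manifold at $p_0=p(q_0)$. By \eqref{eq:gradient}, the map
\[
q\ \longmapsto\ p_0\mu(q)=\tfrac12(q-p_0qp_0)
\]
sends the fiber $\{q\in O:p(q)=p_0\}$ into the orthogonal complement of $T$ in $T_{p_0}\G(\RR)$. Source and target have the same dimension. A vector in the kernel of the differential commutes with $p_0$ and anticommutes with $q$. It thus anticommutes with $h$, so it is zero by Lemma \ref{lem:real}. Hence the map is open, and $s\mu(q_0)$ is a value of $\mu$ on $O$ for all $s$ near $1$. Now \eqref{eq:relation} gives
\[
\sum_j n_j(\epsilon_j-\epsilon_j')\sqrt{1-x\,\sigma_j(q_0)}=0
\]
for $x$ near $1$, and by analytic continuation for $x$ near $0$. The Taylor coefficients at $0$ form a Vandermonde system, so $\epsilon_j=\epsilon_j'$ for all $j$. Thus $h=h'$ and $p(q)=(h+\mu)q=p'(q)$, a contradiction.
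\end{proof}

\end{document}
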